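\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\vol}{vol}
\newcommand{\hs}{\mathbb{H}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[A packing bound for nonsimple closed geodesics]{A Packing Bound for Nonsimple Closed Geodesics in Finite-Volume Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a hyperbolic manifold of finite volume and dimension $d\ge3$. Han and Yang proved that the nonsimple primitive closed geodesics of $M$ grow at an exponential rate at most $d-1-\delta_d$, with $\delta_d>0$ depending only on $d$. We give a short proof by packing balls in hyperbolic space. It yields $\delta_d=\frac{(d-1)(d-2)}{4(4d-1)}$ in general, and the gap $\frac{d-2}{4}$ when $M$ is closed.
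\end{abstract}
\maketitle

\section{Introduction}

We call a closed geodesic \emph{simple} when it traces out an embedded circle. Problem~3.16 of \cite{K3}, due to A.~Reid, asks whether a hyperbolic $3$-manifold of finite volume must have infinitely many of them. X.~H.~Han and B.~Yang \cite{HY} answer the question by showing that nonsimple closed geodesics are exponentially rare. The purpose of this paper is to give an elementary proof of their theorem.

Two closed geodesics with the same image will be regarded as equal. Write $N_M(L)$ for the number of primitive closed geodesics in $M$ of length at most $L$, and split it as
$$
N_M(L)=N_M^{\mathrm{simp}}(L)+N_M^{\mathrm{ns}}(L)
$$
according to whether the geodesic is simple. The following is \cite[Theorem~1.1]{HY}, with explicit exponents.

\begin{theorem}\label{thm:main}
For $d\ge3$, put
$$
\delta_d=\frac{(d-1)(d-2)}{4(4d-1)}.
$$
Every complete hyperbolic $d$-manifold $M$ of finite volume, orientable or not, satisfies
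\begin{equation}\label{eq:main}
N_M^{\mathrm{ns}}(L)\ll_M e^{(d-1-\delta_d)L}.
\end{equation}
Hence, as $L\to\infty$,
$$
\frac{N_M^{\mathrm{ns}}(L)}{N_M(L)}\ll_M Le^{-\delta_dL}
\qquad\text{and}\qquad
\frac{N_M^{\mathrm{simp}}(L)}{N_M(L)}\longrightarrow1.
$$
If $M$ is closed, $\delta_d$ may be replaced by $(d-2)/4$.
\end{theorem}

Han--Yang use quantifier elimination to turn a self-intersection into a polynomial equation. They then bound the number of solutions through the structure of subgroups of $\operatorname{SO}(d,1)$, lattice-point counting, and an escape estimate for random products. The proof of \eqref{eq:main} given here needs only the volumes of hyperbolic balls, the distance formula, and the standard description of cusps. As in \cite{HY}, the statements about ratios also use the prime geodesic theorem of G.~Margulis \cite{Margulis} and R.~Gangolli--G.~Warner \cite{GW} (see also \cite[Chapter~5]{Roblin}): for orientable $M$ of finite volume and all large $L$,
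\begin{equation}\label{eq:pgt}
N_M(L)\asymp_M \frac{e^{(d-1)L}}{L}.
\end{equation}

Q.~Luo and V.~Markovi\'c \cite{LM} independently answer Reid's question for closed manifolds. Using the Liouville measure of Bowen balls, they show that for $\kappa>3/(d-2)$ most closed geodesics of length about $L$ have an embedded collar of width $L^{-\kappa}$; their bound on the exceptional proportion is a negative power of $L$. Earlier, T.~Chinburg and Reid \cite{CR} found closed hyperbolic $3$-manifolds with no nonsimple closed geodesic, and S.~Kuhlmann \cite{Kuhlmann} answered the question for orientable cusped $3$-manifolds. The theorem fails for surfaces, where $N_M^{\mathrm{simp}}$ grows polynomially; M.~Mirzakhani \cite{Mirzakhani} determines its asymptotics.

Here is the argument for closed $M$. A double point cuts a closed geodesic into loops of lengths $t\le s$. The whole geodesic is recovered by prolonging the short loop for a distance $s/2$ at \emph{each} end, and this magnifies errors by only about $e^{s/2}$. So if we know the double point to within $e^{-s/2}$, together with the homotopy class of the short loop, then we know the geodesic up to boundedly many choices. There are $O(e^{ds/2})$ positions for the point and $O(e^{(d-1)t})$ classes for the loop. Thus the long loop costs $e^{ds/2}$ in place of the usual $e^{(d-1)s}$, which is a saving exactly when $d>2$. If $M$ has cusps, we first discard the geodesics that go far into them.

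Several ingredients come from the two papers above. From \cite{HY} we take the division into a short and a long loop, the use of orbit growth to count the short one, and a cusp cutoff proportional to $L$. Lemma~\ref{lem:deep} is \cite[Lemma~5.1]{HY}, for which we give a shorter proof. Counting loops based at the points of a net, and opening the geodesic at the middle of its longer arc, both occur in \cite{LM}. Lemma~\ref{lem:shallow} can be viewed as a pigeonhole counterpart of the measure estimates there, at an exponentially small scale.

Section~\ref{sec:prelim} collects standard facts on cusps and packings. Section~\ref{sec:prolong} controls the error made in prolonging a segment, and Section~\ref{sec:count} contains the count.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Write $M=\Gamma\backslash\hs$, where $d\ge3$ and $\Gamma$ is a torsion-free lattice in the full isometry group of $\hs$. If $\sigma\colon\R\to\hs$ is a unit-speed lift of a primitive closed geodesic $\gamma$ of length $\ell$, there is an element $g\in\Gamma$ with
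$$
g\sigma(u)=\sigma(u+\ell)\qquad(u\in\R).
$$
We call $g$ the \emph{period element} of $\sigma$. Its axis is $\sigma(\R)$, so $g$ determines $\gamma$. The injectivity radius at $x\in\hs$, or at its image in $M$, is
$$
\inj(x)=\tfrac12\min_{g\in\Gamma\setminus\{1\}}\dist(x,gx).
$$

We recall the structure of the cusps; see \cite[Chapter~12]{Ratcliffe}. There is a $\Gamma$-invariant family of disjoint open horoballs, forming finitely many orbits, whose image in $M$ has compact complement. The family is empty if $M$ is closed. Each horoball becomes $\{h>1\}$ in suitable upper half-space coordinates $(\xi,h)\in\R^{d-1}\times(0,\infty)$. Its stabilizer preserves $h$ and acts on $\xi$ as a cocompact group of Euclidean isometries. Define the \emph{depth} by $\dep(\xi,h)=\log h$ in such a horoball, and by $\dep=0$ outside the horoballs. Depth is a continuous proper function on $M$.

There is a constant $c=c(M)\in(0,1]$ such that
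\begin{equation}\label{eq:inj}
\inj(x)\ge c\,e^{-\dep(x)}\qquad(x\in\hs).
\end{equation}
To see this, let $c\le1$ be a positive lower bound for $\inj$ on $\{\dep\le1\}$. Let $x=(\xi,h)$ have depth greater than $1$, put $x_0=(\xi,1)$, and let $g\ne1$. If $g$ moves the horoball containing $x$, then $\dist(x,gx)\ge2$. Otherwise the distance formula gives
$$
\sinh\frac{\dist(x,gx)}2=\frac1h\sinh\frac{\dist(x_0,gx_0)}2\ge\frac{\sinh c}{h}\ge\sinh\frac ch .
$$

\begin{lemma}\label{lem:packing}
Let $0<\eps\le\rho\le1$ and $\Omega_\rho=\{x\in\hs:\inj(x)\ge\rho\}$.
\begin{enumerate}[label=(\roman*)]
\item For all $x\in\Omega_\rho$, $z\in\hs$ and $R\ge0$,
$$
\#\{g\in\Gamma:\dist(z,gx)\le R\}\ll_d\rho^{-d}e^{(d-1)R}.
$$
\item There is a set $X\subset\Omega_\rho$ with $\#X\ll_d\vol(M)\,\eps^{-d}$ such that every point of $\Omega_\rho$ is within $\eps$ of $\Gamma X$.
\end{enumerate}
\end{lemma}

\begin{proof}
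In (i), the open balls $B(gx,\rho)$ are disjoint and have volume $\gg_d\rho^d$. They lie in $B(z,R+1)$, which has volume $\ll_d e^{(d-1)R}$.

For (ii), take a maximal $\eps$-separated subset of $\Gamma\backslash\Omega_\rho\subset M$. The open balls of radius $\eps/2$ about its points are disjoint and embedded in $M$, so there are $\ll_d\vol(M)\,\eps^{-d}$ of them. Let $X$ consist of one lift of each point.
\end{proof}

\section{Prolonging geodesic segments}\label{sec:prolong}

Suppose that two segments have nearby endpoints, and prolong both of them equally in the two directions. The next lemma bounds the distances between the new endpoints.

\begin{lemma}\label{lem:prolong}
Let $\sigma,\sigma'\colon\R\to\hs$ be unit-speed geodesics, and put
$$
F(u)=\cosh\dist\bigl(\sigma(u),\sigma'(u)\bigr)+\cosh\dist\bigl(\sigma(-u),\sigma'(-u)\bigr)-2.
$$
Then $F(u)/\sinh^2u$ is nonincreasing for $u>0$. In particular, for $0<t\le\ell$,
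\begin{equation}\label{eq:prolong}
F(\ell/2)\le\frac{e^{\ell-t}}{(1-e^{-t})^2}\,F(t/2).
\end{equation}
\end{lemma}

\begin{proof}
In the hyperboloid model, $\cosh\dist(x,y)=-\langle x,y\rangle$, and we can write
$$
\sigma(u)=p\cosh u+v\sinh u,\qquad \sigma'(u)=p'\cosh u+v'\sinh u.
$$
The mixed terms in $F$ cancel, leaving
$$
F(u)=-2\langle p,p'\rangle\cosh^2u-2\langle v,v'\rangle\sinh^2u-2
=F(0)-2\bigl(\langle p,p'\rangle+\langle v,v'\rangle\bigr)\sinh^2u.
$$
Since $F(0)\ge0$, the first assertion follows. The second follows because $F\ge0$ and $\sinh(\ell/2)/\sinh(t/2)\le e^{(\ell-t)/2}/(1-e^{-t})$.
\end{proof}

\section{Counting deep and shallow geodesics}\label{sec:count}

We begin with the closed geodesics, simple or not, that go far into a cusp. Their period elements all send a basepoint into one ball centered high in that cusp.

\begin{lemma}\label{lem:deep}
For $L,H>0$, the number of primitive closed geodesics of length at most $L$ that contain a point of depth greater than $H$ is $\ll_M e^{(d-1)(L-H)}$.
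\end{lemma}

\begin{proof}
It suffices to treat one cusp, with horoball $\{h>1\}$. Put $o=(0,1)$ and $z=(0,e^H)$. Choose $D$ so that the stabilizer of the horoball can move any $\xi\in\R^{d-1}$ into $\{|\xi|\le D\}$.

Let $\gamma$ have length $\ell\le L$ and exceed depth $H$ in this cusp. It has a lift $\sigma$ that rises above height $e^H$. Since depth is bounded on $\gamma$, this lift is a semicircle and not a vertical line. Let
$$
\sigma(0)=(\xi,1),\qquad \sigma(u)=(\eta,e^H)
$$
be the points of heights $1$ and $e^H$ on its rising half. We may choose the lift so that $|\xi|\le D$. Let $g$ be its period element.

We have $u\ge H$, because $\log h$ is $1$-Lipschitz. We also have $u<\ell$, because $\sigma(\ell)=g\sigma(0)$ has depth zero while depth is positive on $\sigma((0,u])$. On a semicircle of radius $r$, a point of height $h$ has horizontal distance $r-\sqrt{r^2-h^2}\le h$ from the nearer endpoint. Hence $|\eta-\xi|\le e^H$, and horizontal paths give
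$$
\dist(o,\sigma(0))\le D,\qquad \dist(z,\sigma(u))\le D+1.
$$
Passing from $z$ to $go$ through $\sigma(u)$ and $\sigma(\ell)=g\sigma(0)$, we obtain
$$
\dist(z,go)\le(D+1)+(\ell-u)+D\le L-H+2D+1.
$$
Since $\inj(o)\ge c$, Lemma~\ref{lem:packing}(i) leaves $\ll_M e^{(d-1)(L-H)}$ possibilities for $g$, and hence for $\gamma$.
\end{proof}

The remaining geodesics are counted by the argument described in the introduction.

\begin{lemma}\label{lem:shallow}
For $L>0$ and $0<\rho\le1$, the number of nonsimple primitive closed geodesics of length at most $L$ along which $\inj\ge\rho$ is
$$
\ll_d\vol(M)\,\rho^{-3d}\,e^{(3d-2)L/4}.
$$
\end{lemma}

\begin{proof}
On each such geodesic $\gamma$, choose two distinct passages through the same point. They cut $\gamma$ into loops of lengths $0<t\le s$, where $\ell=t+s$ is the length of $\gamma$. Fix integers $0\le m\le n$, and let $\mathcal S_{m,n}$ be the set of those $\gamma$ with $\lfloor t\rfloor=m$ and $\lfloor s\rfloor=n$. Let $X$ be given by Lemma~\ref{lem:packing}(ii) with
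$$
\eps=\rho\,e^{-n/2}.
$$

\emph{Step 1: labels.}
For $\gamma\in\mathcal S_{m,n}$, choose a unit-speed lift $\sigma$ such that $\sigma([-t/2,t/2])$ projects to the short loop and $\sigma(-t/2)$ is within $\eps$ of a point $x\in X$. There is an element $a\in\Gamma\setminus\{1\}$ with $a\sigma(-t/2)=\sigma(t/2)$. Thus $t\ge2\rho$, and
\begin{equation}\label{eq:label}
\dist\bigl(\sigma(-t/2),x\bigr)\le\eps,\qquad \dist\bigl(\sigma(t/2),ax\bigr)\le\eps.
\end{equation}
Call $(x,a)$ the \emph{label} of $\gamma$. Since $\dist(x,ax)\le t+2\eps\le m+3$, Lemma~\ref{lem:packing} shows that the number of labels is
\begin{equation}\label{eq:label-count}
\ll_d\vol(M)\,\eps^{-d}\cdot\rho^{-d}e^{(d-1)m}
=\vol(M)\,\rho^{-2d}e^{(d-1)m+dn/2}.
\end{equation}

\emph{Step 2: each label belongs to $\ll_d\rho^{-d}$ geodesics.}
Fix $\gamma\in\mathcal S_{m,n}$, and let $g$ be the period element of its chosen lift $\sigma$. Suppose that $\gamma'\in\mathcal S_{m,n}$ has the same label, and mark its data with primes. By \eqref{eq:label}, the points $\sigma(\pm t/2)$ and $\sigma'(\pm t'/2)$ are within $2\eps$ of each other for either sign. Therefore $|t-t'|\le4\eps$, and
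$$
\dist\bigl(\sigma(\pm t/2),\sigma'(\pm t/2)\bigr)\le4\eps.
$$
As $\eps\le1$, the function $F$ of Lemma~\ref{lem:prolong} satisfies $F(t/2)\ll\eps^2$. Moreover, $\ell-t<n+1$ and $1-e^{-t}\ge1-e^{-2\rho}\ge\rho/2$. So \eqref{eq:prolong} gives
$$
F(\ell/2)\ll e^{n}\rho^{-2}\eps^2=1.
$$
That is, $\dist(\sigma(\pm\ell/2),\sigma'(\pm\ell/2))\le C$ for an absolute constant $C$.

Put $y=\sigma(-\ell/2)$. Then $gy=\sigma(\ell/2)$ is within $C$ of $\sigma'(\ell/2)$, and $g'y$ is within $C$ of $g'\sigma'(-\ell/2)=\sigma'(\ell'-\ell/2)$. Both $\ell$ and $\ell'$ lie in $[m+n,m+n+2)$, so
$$
\dist(gy,g'y)\le2C+|\ell-\ell'|\le2C+2.
$$
The points $y$ and $gy$ do not depend on $\gamma'$, and $\inj(y)\ge\rho$. By Lemma~\ref{lem:packing}(i), there are $\ll_d\rho^{-d}$ possibilities for $g'$, and hence for $\gamma'$.

\emph{Step 3: summation.}
Step~2 and \eqref{eq:label-count} give
$$
\#\mathcal S_{m,n}\ll_d\vol(M)\,\rho^{-3d}e^{(d-1)m+dn/2}.
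$$
Only pairs with $m+n\le L$ occur, and
$$
(d-1)m+\frac{dn}2=\frac{3d-2}4\,(m+n)-\frac{d-2}4\,(n-m).
$$
Setting $k=m+n$ and $j=n-m$, we find
$$
\sum_{\substack{0\le m\le n\\ m+n\le L}}e^{(d-1)m+dn/2}
\le\sum_{0\le k\le L}e^{(3d-2)k/4}\sum_{j\ge0}e^{-(d-2)j/4}
\ll e^{(3d-2)L/4},
$$
where the series in $j$ converges because $d\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\frac{3d-2}4=d-1-\frac{d-2}4$. If $M$ is closed, then $\inj\ge c$ everywhere, and Lemma~\ref{lem:shallow} with $\rho=c$ gives \eqref{eq:main} with the gap $(d-2)/4$.

In general, let $H>0$. By \eqref{eq:inj}, a geodesic not counted in Lemma~\ref{lem:deep} has $\inj\ge ce^{-H}$ at all its points. Applying Lemma~\ref{lem:shallow} with $\rho=ce^{-H}$, we get
$$
N_M^{\mathrm{ns}}(L)\ll_M e^{(d-1)L}\left(e^{-(d-1)H}+e^{3dH-(d-2)L/4}\right).
$$
For $H=\frac{d-2}{4(4d-1)}L$, both terms in parentheses equal $e^{-\delta_dL}$. This proves \eqref{eq:main}.

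The statements about ratios follow from the lower bound in \eqref{eq:pgt}. That bound also holds for nonorientable $M$. Indeed, a primitive closed geodesic in the orientation cover $M'$ projects onto a primitive closed geodesic of no greater length, and at most two have the same projection. Hence $N_M(L)\ge\frac12N_{M'}(L)$.
\end{proof}

\paragraph{\textbf{Further directions.}}
We do not know whether the gap $(d-2)/4$ persists in the presence of cusps, where the loss above comes from the factor $\rho^{-3d}$. Nor do we know the best possible gap for closed manifolds.

\end{document}
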